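\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{defin}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\var}[1]{\mathsf{#1}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Wr}{\mathbin{\mathrm{Wr}}}
\newcommand{\Aff}{\mathbf{Aff}}
\newcommand{\Gam}{\boldsymbol{\Gamma}}
\newcommand{\dfeq}{\mathrel{\mathop:}=}

\title{Finite bases and products of varieties of $\ell$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a finitely based variety of representable metabelian $\ell$-groups whose square is not finitely based, answering a question of Glass, Holland and McCleary. We then characterise the varieties that preserve finite bases as left factors of a product, and those that do so as right factors. On each side it is enough to test one product.
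\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is Problem~1.10 from the list of Bludov, Glass, Kopytov, Medvedev~\cite{BGKM09}, which goes back to Glass, Holland, McCleary~\cite{GHM80}. It asks whether the product of two finitely based varieties of lattice-ordered groups ($\ell$-groups) must be finitely based. Here the \emph{product} $\U\V$ consists of the $\ell$-groups that have an $\ell$-ideal in $\U$ with quotient in $\V$. We show that the answer is negative, and we determine which left factors, and which right factors, always give a finitely based product.

The earlier results on the problem are positive: the square of the Abelian variety is finitely based by~\cite{GHM80}, and other special cases are treated in Litvinova~\cite{Lit94}. For groups the corresponding question was settled long ago. Higman~\cite{Hig59} proved that nilpotent left factors preserve finite bases, Brooks, Kov\'acs, Newman~\cite{BKN70} gave a more general sufficient condition, and Bryant~\cite{Bry73} and Kleiman~\cite{Kle73} found counterexamples. These use groups of exponent four, so they do not carry over to $\ell$-groups, which are torsion-free.

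In Section~\ref{sec:bases} we derive an infinite basis for $\U\V$ from a theorem of Holland~\cite{Hol79}. If $\V$ is defined by $w=e$, then the $n$-th part of the basis says that the laws of $\U$ hold for elements bounded by the $n$-th power of a value of $w$. It follows at once that products preserve finite axiomatic rank, which answers Problem~1.9 of~\cite{BGKM09}.

Section~\ref{sec:example} contains the counterexample. We build a totally ordered group on which a certain term takes exactly two values, so that high powers of a value are not bounded by other values. The term gives a finitely based variety $\var{V_0}$ such that neither $\var{V_0}\var{V_0}$ nor $\var{W}\var{V_0}$ is finitely based, where $\var{W}$ is the weakly Abelian variety (Theorem~\ref{thm:main}). The term tests by which scalar an element acts on an Archimedean section. Laws of this kind go back to Kopytov, Medvedev~\cite{KM77} and Feil~\cite{Fei82}, and Botur, Kowalski~\cite{BK25} use one in pseudo MV-algebras to recognise multiplication by $2$ on $\mathbb{Q}$. A group word with two values generating an infinite subgroup was obtained, by quite different means, in Ivanov~\cite{Iva89}.

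In Section~\ref{sec:left} we show that $\var{V_0}$ detects every bad left factor. The product $\U\V$ is finitely based for all finitely based $\V$ if and only if $\U\var{V_0}$ is, and this happens precisely when membership in $\U$ can be checked on a bounded interval around a strong unit (Theorem~\ref{thm:left}).

Section~\ref{sec:right} does the same for right factors. For a finitely based $\V$, the product $\U\V$ is finitely based for all finitely based $\U$ if and only if $\var{W}\V$ is, and this is equivalent to an inequality between a defining term of $\V$ and its substitution instances (Theorem~\ref{thm:right}).

\section{Preliminaries}\label{sec:prel}

All facts on $\ell$-groups that we use without reference can be found in Darnel~\cite{Dar95} or Kopytov, Medvedev~\cite{KM94}. Algebras are written in boldface, although we do not distinguish convex $\ell$-subgroups from their universes. Arbitrary varieties are written in calligraphic letters and named ones in sans serif. The unit is $e$, and we put
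$$
x^y\dfeq y^{-1}xy,\qquad [x,y]\dfeq x^{-1}x^y,\qquad x^+\dfeq x\vee e,\qquad |x|\dfeq x\vee x^{-1}.
$$
Longer commutators are left-normed. Permutations act on the right.

\subsection{Convex $\ell$-subgroups and chains}
Let $\mathbf{G}$ be an $\ell$-group and $a\geq e$. We write
$$
I(a)\dfeq\{g\in G: a^{-1}\leq g\leq a\},\qquad I^+(a)\dfeq\{g\in G: e\leq g\leq a\}.
$$
The convex $\ell$-subgroup generated by $a$ is $G(a)\dfeq\bigcup_{n\geq1}I(a^n)$. By Riesz decomposition, every convex $\ell$-subgroup $D$ of $G(a)$ is generated as a group by $D\cap I^+(a)$.

Convex $\ell$-subgroups of $\mathbf{G}$ form a distributive lattice, whose finitely meet-irreducible members (we include $G$) are called \emph{primes}. The intersection of all primes is trivial, and a convex $\ell$-subgroup containing a prime is prime. The right cosets of a prime $Q$ form a chain $G/Q$, and right multiplication gives an $\ell$-homomorphism from $\mathbf{G}$ to the $\ell$-group $\Aut(G/Q)$ of order automorphisms, ordered pointwise (Holland~\cite{Hol63}). For primes $Q\subseteq P$ the natural map $G/Q\to G/P$ is monotone, so
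\begin{equation}\label{eq:cosets}
Pg<Ph\quad\text{implies}\quad Qg<Qh.
\end{equation}

A convex $\ell$-subgroup $P$ maximal with respect to omitting an element $g$ is said to be \emph{regular for $g$}. It is prime and has a unique cover $P^*$, which contains $g$. The $\ell$-group $\mathbf{G}$ is \emph{normal-valued} if every regular $P$ is normal in $P^*$. In that case H\"older's theorem provides an $\ell$-homomorphism $P^*\to\mathbb{R}$ with kernel $P$.

Suppose that a normal subgroup $K$ of a group $G$ carries a lattice order invariant under conjugation in $G$, and that $G/K$ is a totally ordered group. Then $G$ becomes an $\ell$-group, a \emph{lexicographic extension} of $K$, on declaring $g\geq e$ if $Kg>K$, or if $g\in K$ and $g\geq e$ there.

\subsection{Laws and varieties}
A term $u$ is a \emph{law} of a variety if the variety satisfies $u=e$. We say that $u$ \emph{vanishes} on a subset $X$ of an $\ell$-group if it evaluates to $e$ whenever all its arguments are in $X$. A term $w$ is \emph{positive} if $w\geq e$ holds in all $\ell$-groups. Finitely many laws $u_1,\dots,u_k$ can be replaced by the single positive law $|u_1|\vee\dots\vee|u_k|$. The elements obtained by evaluating $w$ in $\mathbf{G}$ are the \emph{$w$-values} of $\mathbf{G}$. Note that a conjugate of a $w$-value is a $w$-value.

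Multiplication of varieties is associative (Martinez~\cite{Mar74}). We write $\var{LG}$, $\var{A}$ and $\var{Nil}_c$ for the varieties of all $\ell$-groups, of Abelian ones, and of those nilpotent of class at most $c$. The variety $\var{R}$ of \emph{representable} $\ell$-groups, which is generated by totally ordered groups, and the variety $\var{W}$ of \emph{weakly Abelian} $\ell$-groups are defined, respectively, by the laws
$$
\rho(x,y)\dfeq x^+\wedge\bigl((x^{-1})^+\bigr)^y,\qquad
\omega(x,y)\dfeq\bigl(|x|^y|x|^{-2}\bigr)^+.
$$
By Wolfenstein~\cite{Wol68}, normal-valued $\ell$-groups form a variety $\var{N}$, defined by the law
$$
\nu(x,y)\dfeq\bigl(|x|\,|y|\,|x|^{-2}|y|^{-2}\bigr)^+,
$$
which says that $xy\leq y^2x^2$ for $x,y\geq e$. We rely on the following known results.

\begin{prop}\label{prop:known}
\leavevmode
\begin{enumerate}
\item Every variety other than $\var{LG}$ is contained in $\var{N}$ \textup{(Holland~\cite{Hol76})}, and $\var{N}\var{N}=\var{N}$ \textup{(see~\cite{GHM80})}.
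\item In any $\ell$-group, the join of a family of convex $\ell$-subgroups belonging to a variety $\U$ belongs to $\U$ \textup{(Holland~\cite{Hol79})}.
\item The variety $\var{A}^2$ is finitely based \textup{(\cite{GHM80})}.
\end{enumerate}
\end{prop}

\section{Bases for products}\label{sec:bases}

Given a term $u(y_1,\dots,y_m)$ and a positive term $b$, we first make their variables disjoint and then put
$$
u\langle b\rangle\dfeq u\bigl((y_1\wedge b)\vee b^{-1},\dots,(y_m\wedge b)\vee b^{-1}\bigr).
$$
For $a\geq e$ the map $g\mapsto(g\wedge a)\vee a^{-1}$ is a retraction onto $I(a)$. Hence $\mathbf{G}$ satisfies the law $u\langle b\rangle$ if and only if $u$ vanishes on $I(a)$ for every $b$-value $a$.

\begin{prop}\label{prop:basis}
Let $\U$ be defined by a set of laws $\Theta$, and $\V$ by a set of positive laws $\Sigma$. For an $\ell$-group $\mathbf{G}$ the following are equivalent.
\begin{enumerate}
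\item $\mathbf{G}\in\U\V$.
\item $G(v)\in\U$ for every $w\in\Sigma$ and every $w$-value $v$.
\item $\mathbf{G}$ satisfies $u\langle w^n\rangle$ for all $u\in\Theta$, $w\in\Sigma$ and $n\geq1$.
\end{enumerate}
\end{prop}

\begin{proof}
The join of the subgroups $G(v)$ in (2) is normal, and so it is the least $\ell$-ideal with quotient in $\V$. Thus (1) holds if and only if this join is in $\U$, which is equivalent to (2) by Proposition~\ref{prop:known}(2). Since $G(v)$ is the union of the increasing sequence of sets $I(v^n)$, conditions (2) and (3) are equivalent.
\end{proof}

\begin{cor}\label{cor:rank}
If\/ $\U$ is defined by laws in $m$ variables and $\V$ by laws in $k$ variables, then $\U\V$ is defined by laws in $m+k$ variables.
\end{cor}

\begin{cor}\label{cor:compact}
Let $\V$ be defined by a positive law $w$, and suppose $\U\V$ is finitely based. Then $\U\V$ is defined by $u\langle w^n\rangle$ for some $n\geq1$ and some law $u$ of\/ $\U$. If\/ $\U$ is defined by a single law, then that law can be taken as $u$.
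\end{cor}

\begin{proof}
By compactness, finitely many of the laws $u_i\langle w^{n_i}\rangle$ from Proposition~\ref{prop:basis} define $\U\V$. Take $n=\max n_i$ and $u=\bigvee|u_i|$, or the only member of $\Theta$ if $\Theta$ is a singleton.
\end{proof}

\section{A term with two values}\label{sec:example}

We begin with a totally ordered group. Let $\mathbf{D}$ be the Heisenberg group on $\mathbb{Z}\times\mathbb{Z}\times\mathbb{R}$, with multiplication
$$
(i,j,r)(i',j',r')\dfeq(i+i',\,j+j',\,r+r'+ij').
$$
The commutator of these two elements is $(0,0,ij'-i'j)$. Let $\mathbf{D}$ act on the additive group $\mathbf{M}\dfeq\mathbb{Q}\times\mathbb{Q}$ by $(p,q)^{(i,j,r)}\dfeq(2^ip,2^jq)$.

\begin{defin}
Let $\Gam\dfeq\mathbf{D}\ltimes\mathbf{M}$. We give the element $(i,j,r)\cdot(p,q)$ the coordinates $(i,j,p,q,r)$, and declare it strictly positive if its first nonzero coordinate is positive. We put $z\dfeq(0,0,0,0,1)$.
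\end{defin}

The map $(i,j,p,q,r)\mapsto(i,j)$ is a homomorphism onto $\mathbb{Z}^2$. Its kernel $\Gamma_0$ is the Abelian group $\mathbb{Q}\times\mathbb{Q}\times\mathbb{R}$. Conjugation by an element with first coordinates $i,j$ multiplies the coordinates $p,q,r$ on $\Gamma_0$ by $2^i,2^j,1$, respectively. So $\Gam$ is a totally ordered group, a lexicographic extension of $\Gamma_0$, and $\Gam\in\var{R}\cap\var{A}^2$. The elements $(0,0,0,0,r)$ form the convex subgroup $\Gamma(z)$.

\begin{defin}\label{def:V0}
Define terms
\begin{align*}
\tau(m,x)&\dfeq (m^x)^2m^{-3}\wedge m^3(m^x)^{-1},\\
w_0(x,y,m,m')&\dfeq\Bigl(\bigl|[x,y]^x[x,y]^{-2}\bigr|\wedge\tau(m,x)\wedge\tau(m,y)\\
&\hspace{10em}\wedge\tau(m',x)\wedge\tau(m',xy)\Bigr)^+.
\end{align*}
Let $\var{V_0}$ be the subvariety of\/ $\var{R}\cap\var{A}^2$ defined by the law $w_0$.
\end{defin}

By Proposition~\ref{prop:known}(3), $\var{R}\cap\var{A}^2$ is defined by a single positive law $w_1$. Hence $\var{V_0}$ is finitely based: it is defined by the positive law
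$$
w_*\dfeq w_0\vee w_1.
$$

\begin{lemma}\label{lem:two}
The $w_*$-values of\/ $\Gam$ are precisely $e$ and $z$. The value $z$ is attained in every subgroup containing $M$ and all the elements $(i,j,0,0,0)$.
\end{lemma}

\begin{proof}
Since $w_1$ vanishes on $\Gam$, we only need to consider $w_0$. Write $i(x)$ and $j(x)$ for the first two coordinates of $x$. For $m\neq e$ put
$$
\mu(m,x)\dfeq\begin{cases}
2^{i(x)}&\text{if the first nonzero coordinate of $m$ is in position $p$,}\\
2^{j(x)}&\text{if it is in position $q$,}\\
1&\text{otherwise.}
\end{cases}
$$
Let $m_0$ be the first nonzero coordinate of $m$, and $\mu=\mu(m,x)$. As $\mu$ is an integer power of $2$, the numbers $(2\mu-3)m_0$ and $(3-\mu)m_0$ are nonzero. They are the first nonzero coordinates of $(m^x)^2m^{-3}$ and $m^3(m^x)^{-1}$, and they occur in the same position as $m_0$. Both are positive exactly when $m_0>0$ and $3/2<\mu<3$. Since also $\tau(e,x)=e$, we obtain
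$$
\tau(m,x)>e\quad\text{if and only if}\quad m>e\text{ and }\mu(m,x)=2.
$$
Moreover, in that case the position in question is $p$ or $q$, so $\tau(m,x)>z$.

If one of the four occurrences of $\tau$ in $w_0$ has value at most $e$, then $w_0$ has value $e$. Suppose all four exceed $e$. Then
$$
\mu(m,x)=\mu(m,y)=\mu(m',x)=\mu(m',xy)=2,
$$
and consequently $\mu(m',y)=1$. So one of $m,m'$ has its first nonzero coordinate in position $p$, and the other in position $q$. It follows that
$$
i(x)=j(x)=1\qquad\text{and}\qquad\{i(y),j(y)\}=\{0,1\}.
$$
Projecting to $\mathbf{D}$, we see that $[x,y]=(0,0,p,q,\pm1)$ for some $p,q$. Then $[x,y]^x=(0,0,2p,2q,\pm1)$, and so $[x,y]^x[x,y]^{-2}=z^{\mp1}$. Hence $w_0(x,y,m,m')=z$.

The latter case does occur, for $x=(1,1,0,0,0)$, $y=(1,0,0,0,0)$, $m=(0,0,1,0,0)$ and $m'=(0,0,0,1,0)$.
\end{proof}

Next we replace the subgroup $\Gamma(z)$ by something noncommutative. We do it in more generality than the counterexample requires, because the general form is needed in Section~\ref{sec:left}.

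\begin{defin}
A \emph{gauged $\ell$-group} is a triple $(\mathbf{H},\varphi,a)$, where $\varphi\colon\mathbf{H}\to\mathbb{R}$ is an $\ell$-homomorphism, $\varphi(a)=1$, and $\varphi(h)>0$ implies $h>e$ for all $h\in H$.
\end{defin}

Let $(\mathbf{H},\varphi,a)$ be a gauged $\ell$-group, and let $\sigma$ be the automorphism of $\mathbf{H}^{\mathbb{Z}}$ given by $(\sigma f)(k)=f(k+1)$. Form the group $\mathbf{H}^{\mathbb{Z}}\rtimes\mathbb{Z}$, with multiplication $(f,i)(f',i')=(f\cdot\sigma^if',\,i+i')$. Let $E$ be the set of those $(f,i)$ for which there are $j\in\mathbb{Z}$ and $r\in\mathbb{R}$ such that
$$
\varphi(f(k))=jk+r\qquad\text{for all }k\in\mathbb{Z},
$$
and put $\theta(f,i)\dfeq(i,j,r)$. The equality
$$
(jk+r)+\bigl(j'(k+i)+r'\bigr)=(j+j')k+(r+r'+ij')
$$
and a similar one for inverses show that $\mathbf{E}$ is a subgroup and $\theta\colon\mathbf{E}\to\mathbf{D}$ is a group homomorphism. Let $\mathbf{E}$ act on $\mathbf{M}$ through $\theta$, and put
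$$
\widehat{\mathbf{H}}\dfeq\mathbf{E}\ltimes\mathbf{M}.
$$
Then $\theta$ and the identity on $\mathbf{M}$ define a group homomorphism $\psi\colon\widehat{\mathbf{H}}\to\Gam$ with kernel $(\ker\varphi)^{\mathbb{Z}}$. The pointwise order on this kernel is invariant under $\sigma$ and under conjugation in $\mathbf{H}^{\mathbb{Z}}$, and $\mathbf{M}$ centralises the kernel. So we can order $\widehat{\mathbf{H}}$ as a lexicographic extension of $\ker\psi$, and then $\psi$ is an $\ell$-homomorphism.

\begin{lemma}\label{lem:hat}
Let $(\mathbf{H},\varphi,a)$ be a gauged $\ell$-group, $\U$ a variety, $u$ a term and $n\geq1$.
\begin{enumerate}
\item If\/ $\widehat{\mathbf{H}}\in\U\var{V_0}$, then $\mathbf{H}\in\U$.
\item If $u$ vanishes on $I(a^{2n})$ in $\mathbf{H}$, then $\widehat{\mathbf{H}}$ satisfies $u\langle w_*^n\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the convex $\ell$-subgroup
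$$
K\dfeq\psi^{-1}(\Gamma(z))=\{f\in H^{\mathbb{Z}}:\varphi\circ f\text{ is constant}\}.
$$
If the constant $\varphi\circ f$ is positive, then all coordinates of $f$ exceed $e$, and dually if it is negative. So the order on $K$ is the pointwise one, and $K$ is an $\ell$-subgroup of $\mathbf{H}^{\mathbb{Z}}$. It contains the constant functions, which form a copy of $\mathbf{H}$. Let $\bar a$ be the constant function with value $a$, so that $\psi(\bar a)=z$.

For (1), the image of $\psi$ contains $M$. It also contains $(i,j,0,0,0)$, as the image of $(f,i)$ with $f(k)=a^{jk}$. By Lemma~\ref{lem:two} there is a $w_*$-value $v$ of $\widehat{\mathbf{H}}$ with $\psi(v)=z$. For each $g\in K$ there is $k\geq1$ with $\psi(|g|)<z^k$, and then $|g|<v^k$. Hence $K=\widehat{H}(v)$. Now $K\in\U$ by Proposition~\ref{prop:basis}, and so $\mathbf{H}\in\U$.

For (2), let $v$ be any $w_*$-value of $\widehat{\mathbf{H}}$. Lemma~\ref{lem:two} gives $\psi(v)\leq z<z^2$, so $v<\bar a^2$. Therefore every member of $I(v^n)$ lies in $K$ and has all its coordinates in $I(a^{2n})$. The operations of $K$ are pointwise, so $u$ vanishes on $I(v^n)$.
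\end{proof}

We apply this to the affine group of the line. Let $\Aff$ be $\mathbb{R}\times\mathbb{R}$, ordered lexicographically from the left, with multiplication
$$
(t,b)(t',b')\dfeq(t+t',\,2^{t'}b+b').
$$
This is a totally ordered group in $\var{A}^2$. The first coordinate is an $\ell$-homomorphism $t\colon\Aff\to\mathbb{R}$, and $(0,b)^x=(0,2^{t(x)}b)$ for every $x$.

\begin{lemma}\label{lem:aff}
The terms $\omega$ and $w_*$ vanish on the subset $X\dfeq\{x:|t(x)|\leq1/2\}$ of $\Aff$, but $\Aff$ belongs neither to $\var{W}$ nor to $\var{V_0}$.
\end{lemma}

\begin{proof}
Take $x\in X$ and any $m$, and put $\mu\dfeq2^{t(x)}$, so $\mu\leq\sqrt2<3/2$. If $t(m)\neq0$, then $t(|m|^x)<t(|m|^2)$, and the two meetands of $\tau(m,x)$ have first coordinates $-t(m)$ and $2t(m)$. If $m=(0,b)$, then $|m|^x=(0,\mu|b|)\leq|m|^2$, and the two meetands are $(0,(2\mu-3)b)$ and $(0,(3-\mu)b)$. In both cases $\omega(m,x)=e$ and $\tau(m,x)\leq e$. So $\omega$ and $w_0$ vanish on $X$, while $w_1$ vanishes everywhere.

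On the other hand, $(0,1)^{(2,0)}=(0,4)>(0,1)^2$, so $\Aff\notin\var{W}$. Next, let $2^s=8/5$, and take $x=(s,0)$, $y=(s,1)$ and $m=m'=(0,1)$. Both $8/5$ and $64/25$ lie strictly between $3/2$ and $3$, so all four occurrences of $\tau$ in $w_0$ exceed $e$. Further, $[x,y]=(0,b)$ with $b\neq0$, so $[x,y]^x[x,y]^{-2}=(0,-2b/5)\neq e$. Hence $w_0(x,y,m,m')>e$.
\end{proof}

\begin{theorem}\label{thm:main}
The varieties $\var{V_0}$ and $\var{W}$ are finitely based, but the products $\var{V_0}\var{V_0}$ and $\var{W}\var{V_0}$ are not.
\end{theorem}

\begin{proof}
Let $(\U,u)$ be either $(\var{V_0},w_*)$ or $(\var{W},\omega)$, so that $u$ defines $\U$. Suppose $\U\var{V_0}$ is finitely based. By Corollary~\ref{cor:compact} it is defined by $u\langle w_*^n\rangle$ for some $n$. Put $\varphi(x)\dfeq4n\cdot t(x)$ and $a\dfeq(1/(4n),0)$. Then $(\Aff,\varphi,a)$ is a gauged $\ell$-group, and $I(a^{2n})\subseteq X$. Lemmas~\ref{lem:aff} and~\ref{lem:hat}(2) give $\widehat{\Aff}\in\U\var{V_0}$. Then $\Aff\in\U$ by Lemma~\ref{lem:hat}(1), contradicting Lemma~\ref{lem:aff}.
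\end{proof}

\section{Left factors}\label{sec:left}

The proof of Theorem~\ref{thm:main} used only one feature of the left factor: its defining law can hold on $I(a^N)$, for $N$ as large as we like, and still fail in $G(a)$. We now show that this is the only way for a finitely based left factor to be bad.

\begin{defin}\label{def:local}
A variety $\U$ is \emph{local} if there are a law $u$ of\/ $\U$ and an integer $N\geq1$ with the following property: for every $\ell$-group $\mathbf{G}$ and every $a\geq e$, if $u$ vanishes on $I(a^N)$, then $G(a)\in\U$.
\end{defin}

Every finite subset of an $\ell$-group lies in some $G(a)$, so such a law $u$ defines $\U$. In particular, local varieties are finitely based. To apply Lemma~\ref{lem:hat} we need to reduce arbitrary $\ell$-groups $G(a)$ to gauged ones. The first step is a bounded version of Wolfenstein's criterion~\cite{Wol68}.

\begin{lemma}\label{lem:normal}
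Let $G=G(a)$ with $a>e$, and suppose that $xy\leq y^2x^2$ for all $x,y\in I^+(a)$. Then every maximal proper convex $\ell$-subgroup $B$ of\/ $\mathbf{G}$ is normal.
\end{lemma}

\begin{proof}
The subgroup $B$ is regular for $a$, so $G/B$ is a chain. Let $p$ be the point $B$ of this chain. Suppose $B$ is not normal. As $I^+(a)$ generates $G$, we have $B^y\neq B$ for some $y\in I^+(a)$. Since $B^y$ is maximal too, there is $c\geq e$ in $B^y\setminus B$. The element $c$ fixes $py$, and $p<py$, so
$$
pc^k<py\leq pa\qquad\text{for all }k\geq0.
$$
Put
$$
J\dfeq\{q\in G/B: q\leq pc^k\text{ for some }k\geq0\},\qquad S\dfeq\{g\in G: Jg=J\}.
$$
As $J$ is an initial segment, $S$ is a convex $\ell$-subgroup. Clearly $c\in S$. Also $y\notin S$, because $p\in J$ and $py\notin J$.

Take $x\in B\cap I^+(a)$ and $k\geq0$, and let $h\dfeq c^k\wedge a$. Then $h\in I^+(a)$ and $ph=pc^k$, so
$$
pc^kx=phx\leq px^2h^2=ph^2\leq pc^{2k}.
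$$
Thus $Jx\subseteq J$. Since $x\geq e$, we also have $Jx^{-1}\subseteq J$, and so $x\in S$. Such elements $x$ generate $B$. Hence $B\subsetneq S\subsetneq G$, contradicting the maximality of $B$.
\end{proof}

\begin{lemma}\label{lem:subdirect}
Under the assumptions of Lemma~\ref{lem:normal}, $\mathbf{G}$ is a subdirect product of $\ell$-groups $\mathbf{H}$, each of which carries a gauged structure $(\mathbf{H},\varphi,a')$ with $a'$ the image of $a$.
\end{lemma}

\begin{proof}
For a proper prime $Q$ let $\mathbf{H}$ be the image of $\mathbf{G}$ in $\Aut(G/Q)$. These images give a subdirect decomposition of $\mathbf{G}$. Since $a\notin Q$, we can extend $Q$ to a subgroup $B$ regular for $a$. It is maximal, and so normal by Lemma~\ref{lem:normal}. The totally ordered group $G/B$ has no proper nontrivial convex subgroups, so there is an $\ell$-homomorphism $\varphi\colon\mathbf{G}\to\mathbb{R}$ with kernel $B$ and $\varphi(a)=1$. The kernel of $\mathbf{G}\to\mathbf{H}$ lies in $Q$, so $\varphi$ factors through $\mathbf{H}$.

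If $\varphi(g)>0$, then $Bf<Bfg$ for every $f\in G$, and so $Qf<Qfg$ by~\eqref{eq:cosets}. Hence the image of $g$ in $\mathbf{H}$ exceeds $e$, as required.
\end{proof}

\begin{theorem}\label{thm:left}
For a variety $\U$ of $\ell$-groups the following are equivalent.
\begin{enumerate}
\item $\U\V$ is finitely based for every finitely based variety $\V$.
\item $\U\var{V_0}$ is finitely based.
\item $\U$ is local.
\end{enumerate}
\end{theorem}

\begin{proof}
That (1) implies (2) is clear. For (3) $\Rightarrow$ (1), let $u$ and $N$ be as in Definition~\ref{def:local}, and let $\V$ be defined by a positive law $w$. By Proposition~\ref{prop:basis}(2), the single law $u\langle w^N\rangle$ defines $\U\V$.

For (2) $\Rightarrow$ (3), the variety $\var{LG}$ is trivially local, so we can assume $\U\subseteq\var{N}$. By Corollary~\ref{cor:compact}, $\U\var{V_0}$ is defined by $u\langle w_*^n\rangle$ for some $n$ and some law $u$ of $\U$. We claim that the law $|u|\vee\nu$ of $\U$ and the integer $2n$ satisfy Definition~\ref{def:local}.

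Suppose $|u|\vee\nu$ vanishes on $I(a^{2n})$ in $\mathbf{G}$. We can assume that $a>e$ and $G=G(a)$. Since $\nu$ vanishes on $I^+(a)$, Lemma~\ref{lem:subdirect} applies. Let $(\mathbf{H},\varphi,a')$ be one of the resulting factors. Every member of $I((a')^{2n})$ has a preimage in $I(a^{2n})$, obtained by applying the retraction from Section~\ref{sec:bases} to an arbitrary preimage. So $u$ vanishes on $I((a')^{2n})$. Lemma~\ref{lem:hat}(2) gives $\widehat{\mathbf{H}}\in\U\var{V_0}$, and then Lemma~\ref{lem:hat}(1) gives $\mathbf{H}\in\U$. As this holds for every factor, $\mathbf{G}\in\U$.
\end{proof}

By Theorem~\ref{thm:main}, neither $\var{W}$ nor $\var{V_0}$ is local. Here are some varieties that are.

\begin{prop}\label{prop:local}
The varieties $\var{Nil}_c$ \textup{(}$c\geq1$\textup{)} and $\var{R}$ are local.
\end{prop}

\begin{proof}
The group $G(a)$ is generated by $I(a)$, and a group is nilpotent of class at most $c$ if all left-normed commutators of weight $c+1$ in its generators are trivial. This settles $\var{Nil}_c$.

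Suppose $\rho$ vanishes on $I(a)$, and take $f,g\in G(a)$ with $f\wedge g=e$. Put $f_1\dfeq f\wedge a$, $g_1\dfeq g\wedge a$ and $x\dfeq f_1g_1^{-1}$. Then $x\in I(a)$, $x^+=f_1$ and $(x^{-1})^+=g_1$, so $f_1\wedge g_1^y=e$ for every $y\in I(a)$. For large $n$ we have $f\leq f_1^n$ and $g\leq g_1^n$, and hence $f\wedge g^y=e$. Iterating, we get $f\wedge g^y=e$ for every $y\in G(a)$. Thus $\rho$ vanishes on $G(a)$.
\end{proof}

\section{Right factors}\label{sec:right}

The relevant feature of the right factor in Theorem~\ref{thm:main} was that the values of its defining term can stay small. The next definition rules this out.

\begin{defin}
A positive term $w$ \emph{doubles} if it has substitution instances $w^{(1)},\dots,w^{(k)}$, with $k\geq1$, such that
$$
\var{N}\models w^2\leq w^{(1)}\vee\dots\vee w^{(k)}.
$$
\end{defin}

We will describe the failure of doubling by means of wreath products (Holland, McCleary~\cite{HM69}). For a chain $\Lambda$ and a totally ordered group $\mathbf{T}$, order $\Lambda\times T$ lexicographically from the left. Then $\mathbf{T}\Wr\Aut(\Lambda)$ is the $\ell$-subgroup of $\Aut(\Lambda\times T)$ consisting of the maps
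$$
(\lambda,s)\mapsto(\lambda g,\ s\cdot f(\lambda)),\qquad\text{where } g\in\Aut(\Lambda),\ f\in T^\Lambda.
$$
The maps with $g=e$ form an $\ell$-ideal, the \emph{base}, which we identify with $\mathbf{T}^\Lambda$ ordered pointwise. A surjective $\ell$-homomorphism $\mathbf{T}\to\mathbf{T}'$ induces one between the wreath products.

\begin{defin}
A \emph{bounded countermodel} for a positive term $w$ is an $\ell$-subgroup $\mathbf{F}$ of some $\mathbb{R}\Wr\Aut(\Lambda)$ such that all $w$-values of\/ $\mathbf{F}$ lie in the base, not all of them are $e$, and their coordinates have a common upper bound.
\end{defin}

\begin{lemma}\label{lem:counter}
A positive term $w$ that does not double has a bounded countermodel.
\end{lemma}

\begin{proof}
Let $\mathbf{G}$ be the free algebra of countably infinite rank in $\var{N}$, and view $w$ as an element of it. The $w$-values of $\mathbf{G}$ are the substitution instances of $w$. By assumption, for each finite nonempty set $Y$ of $w$-values we have
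$$
d_Y\dfeq\Bigl(w^2\bigl(\textstyle\bigvee Y\bigr)^{-1}\Bigr)^+>e.
$$
Let $Q$ be a convex $\ell$-subgroup maximal with respect to containing no $d_Y$. Since $d_{Y\cup Y'}\leq d_Y\wedge d_{Y'}$, it is not the intersection of two strictly larger convex $\ell$-subgroups, so it is prime. Taking singletons for $Y$ we get
\begin{equation}\label{eq:small}
Q\leq Qv<Qw^2\qquad\text{for every $w$-value $v$.}
\end{equation}
In particular $w\notin Q$. Extend $Q$ to a subgroup $P$ regular for $w$, put $C\dfeq P^*$, and let $\varphi\colon C\to\mathbb{R}$ be the $\ell$-homomorphism with kernel $P$ and $\varphi(w)=1$. By~\eqref{eq:small} we have $C\leq Cv\leq Cw^2=C$ and $P\leq Pv\leq Pw^2$. So
\begin{equation}\label{eq:bounded}
v\in C\quad\text{and}\quad0\leq\varphi(v)\leq2\qquad\text{for every $w$-value $v$.}
\end{equation}

Let $\Lambda\dfeq G/C$. Choose a representative $r_\lambda$ of each coset $\lambda$, with $r_C=e$. The formula
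$$
(\lambda,s)g\dfeq\bigl(\lambda g,\ s+\varphi(r_\lambda\,g\,r_{\lambda g}^{-1})\bigr)
$$
defines a group homomorphism $\mathbf{G}\to\mathbb{R}\Wr\Aut(\Lambda)$. To see that it preserves joins, note that $Pcr_\lambda\mapsto(\lambda,\varphi(c))$, for $c\in C$, is an equivariant order embedding of $G/P$ into $\Lambda\times\mathbb{R}$. So joins are preserved at all points $(\lambda,0)$. The action commutes with the order automorphisms $(\lambda,s)\mapsto(\lambda,s+s_0)$, so joins are preserved everywhere.

Let $\mathbf{F}$ be the image of $\mathbf{G}$. If $v$ is a $w$-value, then so is $r_\lambda vr_\lambda^{-1}$. By~\eqref{eq:bounded}, $v$ fixes $\lambda$ and the coordinate of its image at $\lambda$ lies between $0$ and $2$. The image of $w$ has coordinate $1$ at the coset $C$. Hence $\mathbf{F}$ is a bounded countermodel.
\end{proof}

\begin{lemma}\label{lem:WV}
Let $\V$ be defined by a positive law $w$ that has a bounded countermodel. Then $\var{W}\V$ is not finitely based.
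\end{lemma}

\begin{proof}
Suppose it is. By Corollary~\ref{cor:compact} it is defined by $\omega\langle w^n\rangle$ for some $n$. Let $\mathbf{F}\leq\mathbb{R}\Wr\Aut(\Lambda)$ be a bounded countermodel. After rescaling $\mathbb{R}$ we can assume that all coordinates of $w$-values are at most $1/(2n)$. Let $\mathbf{G}$ be the preimage of $\mathbf{F}$ under the surjective $\ell$-homomorphism
$$
\Aff\Wr\Aut(\Lambda)\to\mathbb{R}\Wr\Aut(\Lambda)
$$
induced by $t$. Every $w$-value $v$ of $\mathbf{G}$ lies in the base and satisfies $0\leq t(v(\lambda))\leq1/(2n)$ for all $\lambda$. So all members of $I(v^n)$ lie in the base and have their coordinates in the set $X$ of Lemma~\ref{lem:aff}. It follows that $\mathbf{G}$ satisfies $\omega\langle w^n\rangle$, that is, $\mathbf{G}\in\var{W}\V$.

Since $w$ does not vanish on $\mathbf{F}$, there are a $w$-value $v$ of $\mathbf{G}$ and $\lambda\in\Lambda$ with $t(v(\lambda))>0$. Let $b$ be the member of the base equal to $(0,1)$ at $\lambda$ and to $e$ elsewhere. Then $b\in G$ and $e<b<v$, so $b\in G(v)$. For large $k$ we have $b^{v^k}>b^2$. Thus $G(v)\notin\var{W}$, contradicting Proposition~\ref{prop:basis}.
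\end{proof}

For the converse we first show that, at any one point, a power of a value of a doubling term is dominated by another value.

\begin{lemma}\label{lem:point}
Suppose $w$ doubles. Let $\mathbf{G}\in\var{N}$, let $Q$ be a prime, $q\in G/Q$, and $n\geq1$. For every $w$-value $v$ there is a $w$-value $v'$ with $qv^n\leq qv'$.
\end{lemma}

\begin{proof}
Since $w$-values are closed under conjugation, we can assume $q=Q$. If $v\in Q$, take $v'=v$. Otherwise extend $Q$ to a subgroup $P$ regular for $v$. If some $w$-value $v'$ lies outside $P^*$, then $P^*v^n=P^*<P^*v'$, and we are done by~\eqref{eq:cosets}.

So suppose all $w$-values lie in $P^*$, and let $\varphi\colon P^*\to\mathbb{R}$ be an $\ell$-homomorphism with kernel $P$. Since $w$ doubles and $\varphi$ preserves joins, for each $w$-value $v_1$ there is a $w$-value $v_2$ with $\varphi(v_2)\geq2\varphi(v_1)$. As $\varphi(v)>0$, iteration yields a $w$-value $v'$ with $\varphi(v')>n\varphi(v)$. Then $Pv^n<Pv'$, and~\eqref{eq:cosets} applies again.
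\end{proof}

The next proof uses the fact that evaluating a term at a point of a chain involves only boundedly many other points. This observation underlies the diagram method of Holland, McCleary~\cite{HM79}.

\begin{lemma}\label{lem:UV}
Let $\V$ be defined by a positive law $w$ that doubles, and let $\U$ be finitely based. Then $\U\V$ is finitely based.
\end{lemma}

\begin{proof}
If one of the factors is $\var{LG}$, so is the product. Otherwise $\U\V\subseteq\var{N}$ by Proposition~\ref{prop:known}(1). Let $u(y_1,\dots,y_m)$ define $\U$, and write $u$ as a join of meets of group words. Let $L$ be the number of initial segments of these words, the empty one included. Let $\beta$ be the join of $L$ copies of $w$ in pairwise disjoint sets of variables. We claim that $\nu$ and $u\langle\beta\rangle$ define $\U\V$.

Both laws hold in $\U\V$; the second does because an $\ell$-ideal with quotient in $\V$ contains all $\beta$-values. Conversely, let $\mathbf{G}\in\var{N}$ satisfy $u\langle\beta\rangle$. Take a $w$-value $v$, an integer $n\geq1$, and a tuple $\bar g=(g_1,\dots,g_m)$ from $I(v^n)$. By Proposition~\ref{prop:basis} it suffices to show that $u(\bar g)=e$, that is, that $u(\bar g)$ lies in every prime $Q$.

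Let $p$ be the point $Q$ of $G/Q$. Let $S$ consist of the points $p\,s(\bar g)$, where $s$ ranges over the initial segments above, so $S$ has at most $L$ elements. By Lemma~\ref{lem:point}, for each $q\in S$ there is a $w$-value $v_q$ with $qv^n\leq qv_q$. Then $b\dfeq\bigvee_{q\in S}v_q$ is a $\beta$-value. Put $h_i\dfeq(g_i\wedge b)\vee b^{-1}$, so that $u(\bar h)=e$.

Suppose $q,q'\in S$ and $qg_i=q'$. Then
$$
q'\leq qv^n\leq qb\qquad\text{and}\qquad q=q'g_i^{-1}\leq q'v^n\leq q'b.
$$
Hence $qb^{-1}\leq q'\leq qb$, and so $qh_i=q'$, or equivalently $q'h_i^{-1}=q$. By induction on length, $p\,s(\bar h)=p\,s(\bar g)$ for every initial segment $s$. Since meets and joins act pointwise, $p\,u(\bar g)=p\,u(\bar h)=p$. So $u(\bar g)\in Q$, as required.
\end{proof}

\begin{theorem}\label{thm:right}
Let $\V$ be a variety of $\ell$-groups defined by a positive law $w$. The following are equivalent.
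\begin{enumerate}
\item $\U\V$ is finitely based for every finitely based variety $\U$.
\item $\var{W}\V$ is finitely based.
\item $w$ has no bounded countermodel.
\item $w$ doubles.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (2). The implications (2) $\Rightarrow$ (3) $\Rightarrow$ (4) $\Rightarrow$ (1) are Lemmas~\ref{lem:WV}, \ref{lem:counter} and~\ref{lem:UV}, in this order.
\end{proof}

In particular, conditions (3) and (4) do not depend on the choice of $w$, so we may say that the variety $\V$ \emph{doubles}.

\begin{prop}\label{prop:double}
The varieties $\var{R}$, $\var{Nil}_c$ \textup{(}$c\geq1$\textup{)} and $\var{W}$ double.
\end{prop}

\begin{proof}
Since $(x^2)^+=(x^+)^2$ holds in all $\ell$-groups, we have $\rho(x,y)^2\leq\rho(x^2,y)$. So $\var{R}$ doubles.

Suppose $\mathbf{F}$ is a bounded countermodel for $|[x_1,\dots,x_{c+1}]|$. Then all left-normed commutators of weight $c+1$ lie in the base, and their coordinates are uniformly bounded in absolute value. Let $v$ be one of them. The base is Abelian and normal, so
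$$
[v,g_1,\dots,g_c]^k=[v^k,g_1,\dots,g_c]
$$
for all $g_1,\dots,g_c\in F$ and $k\geq1$. The right-hand sides are uniformly bounded, so $[v,g_1,\dots,g_c]=e$. Thus $\mathbf{F}$ is nilpotent, of some class $d>c$. Choose $[g_1,\dots,g_d]\neq e$. Its $k$-th power is $[g_1^k,g_2,\dots,g_d]$, which is also a left-normed commutator of weight $c+1$. This contradicts boundedness.

Finally, suppose $\mathbf{F}\leq\mathbb{R}\Wr\Aut(\Lambda)$ is a bounded countermodel for $\omega$. Choose $x\geq e$, $y$ and $\lambda$ such that $\omega(x,y)$ has a positive coordinate at $\lambda$. Then $\lambda x^y=\lambda x^2$. The image of $\mathbf{F}$ in $\Aut(\Lambda)$ satisfies $|g|^h\leq|g|^2$, so all its convex $\ell$-subgroups are normal. Hence the stabiliser $S$ of $\lambda$ is normal in $\mathbf{F}$. Modulo $S$ we have $x^y\equiv x^2$, and so $x^{y^2}\equiv x^4$. Therefore $\lambda x^4=\lambda x^{y^2}\leq\lambda x^2$, which forces $\lambda x=\lambda$. Thus $x$ and $x^y$ act on $\{\lambda\}\times\mathbb{R}$ as translations, by $s$ and $s'$ say, with $s'>2s$. The coordinate of $\omega(x^k,y)$ at $\lambda$ is $k(s'-2s)$, again contradicting boundedness.
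\end{proof}

By associativity, Theorems~\ref{thm:left} and~\ref{thm:right} together with Propositions~\ref{prop:local} and~\ref{prop:double} give the following. For positive results of this kind compare~\cite{GHM80} and~\cite{Lit94}; we do not claim that each instance is new.

\begin{cor}
Let $\mathcal{X}$ be a finitely based variety of $\ell$-groups.
\begin{enumerate}
\item If\/ $\U$ is a finite product of varieties from $\{\var{R}\}\cup\{\var{Nil}_c:c\geq1\}$, then $\U\mathcal{X}$ is finitely based.
\item If\/ $\V$ is a finite product of varieties from $\{\var{R},\var{W}\}\cup\{\var{Nil}_c:c\geq1\}$, then $\mathcal{X}\V$ is finitely based.
\end{enumerate}
\end{cor}

Thus $\var{V_0}\var{W}$ is finitely based, although $\var{W}\var{V_0}$ is not. Note also that the Abelian variety is a good right factor for $\ell$-groups, whereas by Kleiman~\cite{Kle73} it is a bad one for groups.

\section{Perspectives}

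Our results leave two natural questions open.

\subsection{Individual pairs}
If $\U$ and $\V$ are finitely based and $\U\V$ is not, then $\U$ is not local and $\V$ does not double. We do not know whether the converse holds. One would like to repeat the proof of Lemma~\ref{lem:WV} with $\Aff$ replaced by a gauged $\ell$-group $(\mathbf{H},\varphi,a)$ showing that $\U$ is not local. The difficulty is that $\varphi(H)$ may be cyclic, while the translations occurring in a bounded countermodel may generate a dense subgroup of $\mathbb{R}$.

\subsection{Group laws}
The term $w_0$ uses the lattice operations in an essential way: they discard all arguments except those acting by prescribed scalars. Is the product of two varieties of $\ell$-groups finitely based when each factor is defined by finitely many group laws? By Theorem~\ref{thm:right}, a negative answer requires a group word whose values, in some $\ell$-subgroup of $\mathbb{R}\Wr\Aut(\Lambda)$, lie in the base and are uniformly bounded but not all trivial.

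\begin{thebibliography}{99}

\bibitem{BGKM09} V.~V. Bludov, A.~M.~W. Glass, V.~M. Kopytov, N.~Ya. Medvedev, \emph{Unsolved problems in ordered and orderable groups}, arXiv:0906.2621 (2009).

\bibitem{BK25} M. Botur, T. Kowalski, \emph{Kites and representations of pseudo MV-algebras}, arXiv preprint (2025).

\bibitem{BKN70} M.~S. Brooks, L.~G. Kov\'acs, M.~F. Newman, \emph{A finite basis theorem for product varieties of groups}, Bull. Austral. Math. Soc. \textbf{2} (1970), 39--44.

\bibitem{Bry73} R.~M. Bryant, \emph{Some infinitely based varieties of groups}, J. Austral. Math. Soc. \textbf{16} (1973), 29--32.

\bibitem{Dar95} M.~R. Darnel, \emph{Theory of Lattice-Ordered Groups}, Marcel Dekker, New York, 1995.

\bibitem{Fei82} T. Feil, \emph{An uncountable tower of $\ell$-group varieties}, Algebra Universalis \textbf{14} (1982), 129--131.

\bibitem{GHM80} A.~M.~W. Glass, W.~C. Holland, S.~H. McCleary, \emph{The structure of $\ell$-group varieties}, Algebra Universalis \textbf{10} (1980), 1--20.

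\bibitem{Hig59} G. Higman, \emph{Some remarks on varieties of groups}, Quart. J. Math. Oxford (2) \textbf{10} (1959), 165--178.

\bibitem{Hol63} W.~C. Holland, \emph{The lattice-ordered group of automorphisms of an ordered set}, Michigan Math. J. \textbf{10} (1963), 399--408.

\bibitem{Hol76} W.~C. Holland, \emph{The largest proper variety of lattice ordered groups}, Proc. Amer. Math. Soc. \textbf{57} (1976), 25--28.

\bibitem{Hol79} W.~C. Holland, \emph{Varieties of $\ell$-groups are torsion classes}, Czechoslovak Math. J. \textbf{29} (1979), 11--12.

\bibitem{HM69} W.~C. Holland, S.~H. McCleary, \emph{Wreath products of ordered permutation groups}, Pacific J. Math. \textbf{31} (1969), 703--716.

\bibitem{HM79} W.~C. Holland, S.~H. McCleary, \emph{Solvability of the word problem in free lattice-ordered groups}, Houston J. Math. \textbf{5} (1979), 99--105.

\bibitem{Iva89} S.~V. Ivanov, \emph{P.~Hall's conjecture on the finiteness of verbal subgroups}, Izv. Vyssh. Uchebn. Zaved. Mat. (1989), no.~6, 60--70.

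\bibitem{Kle73} Yu.~G. Kleiman, \emph{On a basis of the product of varieties of groups}, Math. USSR-Izv. \textbf{7} (1973), 91--94.

\bibitem{KM77} V.~M. Kopytov, N.~Ya. Medvedev, \emph{On varieties of lattice-ordered groups}, Algebra i Logika \textbf{16} (1977), 417--423.

\bibitem{KM94} V.~M. Kopytov, N.~Ya. Medvedev, \emph{The Theory of Lattice-Ordered Groups}, Kluwer, Dordrecht, 1994.

\bibitem{Lit94} M.~V. Litvinova, \emph{On the product of finitely based varieties of lattice-ordered groups}, Algebra i Logika \textbf{33} (1994), 255--263.

\bibitem{Mar74} J. Martinez, \emph{Varieties of lattice-ordered groups}, Math. Z. \textbf{137} (1974), 265--284.

\bibitem{Wol68} S. Wolfenstein, \emph{Valeurs normales dans un groupe r\'eticul\'e}, Atti Accad. Naz. Lincei Rend. Cl. Sci. Fis. Mat. Natur. (8) \textbf{44} (1968), 337--342.

\end{thebibliography}

\end{document}
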